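\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,hyperref}

\newcommand{\define}[1]{\textbf{\textsl{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\tO}{\tilde O}
\newcommand{\tQ}{\tilde Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{On the type test for curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two closed curves on a surface have the same type if a homeomorphism takes one to the other up to free homotopy. On closed orientable surfaces, we decide this in time polynomial in both the length of the curves and the genus. Polynomial time was previously known for a fixed surface. Our test rests on a cyclic word, with two letters per essential crossing, which we prove to be a complete invariant of the type. We compute it in quasi-linear time from any drawing of a filling curve, or from a primitive curve in minimal position. It follows that the Whitehead problem for orientable surface groups is polynomial uniformly in the genus, and that the equivalence of flat virtual knots is decidable in polynomial time. For families of curves the test remains polynomial when the curves are numbered, and is equivalent to graph isomorphism when they are not. The invariant comes from the canonical generator of Lazarus and Rivaud, taken with respect to the lifts of the curve itself.
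\end{abstract}

\section{Introduction}
Closed curves on a surface are usually compared in one of two ways: up to homotopy, or up to homotopy and homeomorphism. In the second case one speaks of their \emph{type}, or mapping class group orbit. The first comparison is well understood. Lazarus and Rivaud~\cite{LR} gave a linear time homotopy test in which the surface is part of the input, later simplified by Erickson and Whittlesey~\cite{EW}. For the type test, Levitt and Vogtmann~\cite{LV} proved decidability, and Souto and Vo~\cite{SV} gave an algorithm that is polynomial in the length of the curves when the surface is fixed. To our knowledge, no algorithm was known to be polynomial in the genus as well.

The difficulty is easy to locate. A curve can be put in minimal position in polynomial time~\cite{DL,Du}, but this position is far from unique: $p$ pairwise crossing strands can be rearranged in $2^{\Theta(p^2)}$ ways. Aougab and Gaster~\cite{AG} showed that the dual cube complex, which forgets these choices, determines a filling system of curves up to homeomorphism. However, the same $p$ strands produce a cube of dimension~$p$, so this invariant is too large to be written down.

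We borrow the way in which Lazarus and Rivaud deal with a similar ambiguity. They draw a fixed system of lines in the universal cover. Among the representatives of a curve~$c$ that cross the fewest lines they select the rightmost one, their \emph{canonical generator}, and the homotopy test becomes a comparison of cyclic words. A fixed system of lines is not preserved by homeomorphisms, so we use the lifts of~$c$ instead. The rightmost representative of a lift meets the other lifts in the order of their right ends, and this order depends only on the type. We record it, together with the order of the left ends and the topology of the part of the surface that $c$ avoids, in what we call the \emph{signature} of~$c$. These orders need not be realised simultaneously by any drawing. We prove that they determine the type nonetheless.

We work in the RAM model, and $\tO$ hides a fixed power of the logarithm of the input size. A curve is \emph{filling} if it cannot be homotoped away from any essential simple curve.

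\begin{theorem}[Type test]\label{th:type}
Consider two closed walks of total length~$k$ in a cellular graph of complexity~$n$ on a closed oriented surface of arbitrary genus. One can decide in $\tO(n+k^4)$ time whether they have the same type. If the two curves are given by drawings of size~$N$, and are both filling or both primitive and in minimal position, then $\tO(N)$ time suffices.
\end{theorem}

The quartic term is the cost of putting the curves in minimal position with the algorithm of~\cite{DL}. For filling walks we get $\tO(n+k^2)$, and for arbitrary walks in a fixed graph $\tO(k^2)$.

We next turn to a problem in which the genus cannot be fixed. A \emph{flat virtual knot}, or \emph{virtual string}~\cite{Tu}, is a signed Gauss word up to flat Reidemeister moves. Finding invariants that classify these objects is on the problem list of Fenn, Kauffman and Manturov~\cite{FKM}. The known equivalence test simplifies both diagrams and then explores a whole class under third Reidemeister moves~\cite{HS,Ka,Ca,Ch}, which can take exponential time.

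\begin{theorem}[Flat virtual knots]\label{th:flat}
From a diagram with $m$ crossings one can compute in $O(m^5)$ time a complete invariant of the flat virtual knot, made of an integer and a cyclic word with at most $2m$ letters. In particular, the equivalence of flat virtual knots is decidable in polynomial time.
\end{theorem}

Finally, the signature extends to families of curves, and it locates the complexity of their type test.

\begin{theorem}[Multicurves]\label{th:multi}
Let $c_1,\dots,c_s$ and $d_1,\dots,d_s$ be closed walks on a closed oriented surface of genus at least two, the surface and $s$ being part of the input. One can decide in polynomial time whether a homeomorphism takes each $c_i$ to $d_i$ up to homotopy. If a permutation of the indices is allowed, the problem is polynomial time equivalent to graph isomorphism.
\end{theorem}

The \emph{Whitehead problem} in a group asks whether an automorphism maps a given element to another, or a given tuple of conjugacy classes to another. The automorphisms of a surface group are induced by homeomorphisms, possibly orientation reversing. Testing a tuple and its mirror image, we thus solve the Whitehead problem for the orientable surface group of genus~$g$ in time polynomial in $g$ and in the length of the words.

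\paragraph{Organization of the paper.}
Section~\ref{sec:back} fixes the terminology and states the results we import. In Section~\ref{sec:sig} we define the signature and prove that it is a complete invariant. Section~\ref{sec:algo} explains how to compute it. The three theorems are deduced in Section~\ref{sec:tests}.

\section{Background}\label{sec:back}
The topological facts below can be found in~\cite{FM,ZVC}.

\paragraph{Curves and drawings.}
The ambient surface $S$ is closed, connected and oriented. Its genus $g$ is at least two until Section~\ref{sec:tests}. Curves are closed and oriented, and types are defined by orientation preserving homeomorphisms. A \define{multicurve} is a finite sequence of curves. Its type is \define{ordered} or \define{unordered} according to the two cases of Theorem~\ref{th:multi}. We discard the contractible curves, after checking with the homotopy test that they match.

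A \define{drawing} of size $N$ is a cellularly embedded graph with $N$ vertices and edges, given by a rotation system, that contains the curves as closed walks whose only multiple points are transverse double points. Walks of total length $k$ in a graph of complexity $n$ can be perturbed into a drawing of size $O(n+k^2)$.

\paragraph{Lines.}
Write $S=\Hy/\Gamma$ for some hyperbolic metric, which the algorithms will not need. Every nontrivial element of $\Gamma$ has an axis, and two axes with a common endpoint coincide. A directed axis $\ell$ runs from its \define{tail} to its \define{head} on the circle at infinity, and $\bar\ell$ denotes its reverse. The stabiliser of $\ell$ is generated by a translation $\tau_\ell$ toward its head, and no element of $\Gamma$ reverses~$\ell$. A lift of an orientation preserving homeomorphism extends to the circle at infinity and preserves its cyclic order.

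Each curve of a multicurve is homotopic to a positive power of a primitive directed closed geodesic. Let $C$ be the union of these geodesics. Their lifts, taken with both directions, are the \define{lines}. We ignore directions when they play no role. Two lines \define{meet} if they cross or coincide. A geodesic of $C$ is \define{isolated} if its lifts cross no line.

\paragraph{Clusters and borders.}
A \define{cluster} is a connected component $A$ of the union of the lines that is not a single line. It is a locally finite plane graph, on which its stabiliser $H<\Gamma$ acts freely with finite quotient. A \define{face} of $A$ is a component of $\Hy\setminus A$, and is convex. Since $A$ is connected, the boundary of an unbounded face is a single bi-infinite path. The stabiliser of this face in $H$ is thus infinite cyclic, and its axis lies in the face. We call this axis a \define{border} of~$A$. Conversely, if the axis of $h\in H\setminus\{1\}$ crosses no line of~$A$, then it lies in an $h$-invariant face and is a border.

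\paragraph{Supports and regions.}
The \define{support} of a component of $C$ is a regular neighbourhood of it, together with the disks bounded by the boundary circles of this neighbourhood. The support of an isolated geodesic is an annulus. Any other support is an incompressible subsurface whose fundamental group is the stabiliser $H$ of a cluster, and whose boundary circles correspond to the $H$-orbits of borders. The components of the complement of the supports are the \define{regions}. A filling curve has no region.

A drawing of the geodesics of $C$, each traversed once, is \define{taut} if it has the fewest crossings in its homotopy class. Two lifts whose ends alternate must cross, and a small perturbation of $C$ has no other crossings. Hence the lifts of a taut drawing are simple, and two of them cross exactly when the corresponding lines do. The supports built from a taut drawing are therefore disjoint incompressible subsurfaces with the same fundamental groups as those built from~$C$, and they are isotopic to them. In particular, the regions can be read from any taut drawing.

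\begin{proposition}[\cite{DL,Du}]\label{prop:taut}
A primitive closed walk of length $k$ in a cellular graph of complexity $n$ can be put in minimal position in $O(n+k^4)$ time, and in $O(k\log k)$ time if the graph is fixed. A family of closed walks can be put in minimal position in polynomial time.
\end{proposition}

We shall also use the Dehn--Nielsen--Baer theorem in the following form \cite[Chap.~5]{ZVC}. An isomorphism between the fundamental groups of two compact surfaces of negative Euler characteristic is induced by a homeomorphism, possibly orientation reversing, provided that it induces a bijection between the conjugacy classes of boundary subgroups.

\paragraph{The radial graph.}
Following~\cite{LR,EW}, a cellular graph $G$ of complexity $n$ can be replaced in $O(n)$ time by a \define{radial graph}~$Q$. It has two vertices, both of degree $r=4g$, and its faces are quadrilaterals, or \define{quads}. A map homotopic to the identity sends all the vertices of $G$ to one vertex of~$Q$, and every edge to an explicit walk of length at most two.

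Let $\tQ$ be the lift of $Q$ to the plane. Joining the midpoints of opposite sides in all the quads, we obtain the lines of~\cite{LR}, which we call \define{walls} to avoid confusion. A wall separates the plane, two walls cross at most once, and no three walls cross pairwise~\cite{LR}. The graph $\tQ$ is median~\cite{Che}. The distance between two vertices is the number of walls separating them, and any three vertices $x,y,z$ have a unique \define{median} that lies on a shortest path between any two of them. It is the farthest vertex from $x$ among those that lie both on a shortest path from $x$ to $y$ and on one from $x$ to~$z$.

The \define{turn} of a walk at an inner vertex is the number of quad corners on its right, taken modulo~$r$. A \define{spur} is a turn~$0$. A \define{bracket} is a sequence of turns $1,2,\dots,2,1$ or $-1,-2,\dots,-2,-1$, possibly without any $\pm2$. A walk in $\tQ$ is a shortest path if and only if it has no spur and no bracket~\cite{GS,EW,DL}. We say that a path is \define{rightmost} if it is a shortest path without a turn~$1$. A closed walk of $Q$ is a \define{canonical cycle} if all its powers lift to rightmost paths and its turns are not all equal to~$2$.

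\begin{proposition}[\cite{LR,EW}]\label{prop:LR}
A non-contractible closed walk $c$ of $Q$ is freely homotopic to a canonical cycle~$\gamma$, unique up to a cyclic shift. In $O(|c|)$ time one can compute $\gamma$ and a path~$u$, both of length $O(|c|)$, such that $c$ is homotopic to $u\gamma u^{-1}$ with fixed basepoint. If a bi-infinite lift of~$\gamma$, with translation~$\tau$, crosses a wall~$\lambda$, then the walls $\tau^j\lambda$ are pairwise disjoint.
\end{proposition}

Here $\gamma$ is the projection of the canonical generator of~\cite{LR}, and $u$ is read in the region of linear size that is built there around a lift of~$c^6$. By uniqueness, the primitive root of $c$ is given by the shortest period of the word~$\gamma$.

\section{The signature}\label{sec:sig}
We first define the signature. We then show that an isomorphism of signatures matches the lines around any given line, and that these local correspondences fit together.

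\subsection{Corners and gaps}
\paragraph{Corners.}
For a directed line $\ell$ in a cluster, let $X(\ell)$ be the set of directed lines that cross $\ell$ from left to right. We order $X(\ell)$ by the position of the heads on the arc to the right of~$\ell$, going from the tail of $\ell$ to its head. Since $\tau_\ell$ acts on $X(\ell)$ with finitely many orbits, this order is isomorphic to~$\Z$.

A \define{corner} is a pair $x=(\ell,a)$ with $a\in X(\ell)$. We say that $x$ is \define{based} on~$\ell$. With $a^+$ the successor of $a$ in $X(\ell)$, put
\[ \rho(\ell,a)=(\ell,a^+),\qquad \kappa(\ell,a)=(a,\bar\ell). \]
Thus $\kappa$ is a quarter turn and $\kappa^2(\ell,a)=(\bar\ell,\bar a)$. The corner $\kappa^2\rho\kappa^2x$ is again based on~$\ell$, so there is a unique integer $\delta(x)$ such that
\[ \kappa^2\rho\,\kappa^2x=\rho^{\delta(x)}x . \]
The function $\delta$ tells how the order of the tails differs from the order of the heads. The group $\Gamma$ acts freely on corners, and $\rho,\kappa,\delta$ descend to the finite set $\Phi$ of orbits. This set has four elements per crossing of a taut drawing. The cycles of $\rho$ in $\Phi$ correspond to the directed geodesics that are not isolated. If the cycle through the orbit of $x$ has length~$K$, then $\rho^Kx=\tau_\ell x$.

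\paragraph{Marked corners.}
The \define{gap} of $(\ell,a)$ is the open arc, to the right of~$\ell$, between the head of the predecessor of $a$ and the head of~$a$. Let $\beta$ be a border of the cluster $A$ of~$\ell$. We say that $\ell$ is \define{exposed} to $\beta$ if no line of $A$ has $\ell$ and $\beta$ strictly on opposite sides. If moreover the ends of $\beta$ lie in the gap of $(\ell,a)$, we say that $\beta$ \define{marks} this corner.

\begin{lemma}
Every border marks some corner, and a corner is marked by at most one border.
\end{lemma}
\begin{proof}
A line $\ell$ that bounds the face of $\beta$ is exposed to~$\beta$. Direct it so that $\beta$ is on its right. The cluster lies on one side of~$\beta$, so both ends of $\beta$ fall in the same gap.

Distinct borders lie in distinct faces, and are thus separated by a line~$e$. If they marked the same corner $(\ell,a)$, then $e$ would have an endpoint in its gap. It would then be disjoint from~$\ell$, and would separate $\ell$ from one of the two borders.
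\end{proof}

The \define{label} of a corner marked by $\beta$ is the region adjacent to the boundary circle that corresponds to~$\beta$. The label of an isolated directed geodesic is the region on its right. The \define{weight} of a directed geodesic is the set of pairs $(i,p)$ such that $c_i$ is homotopic to its $p$-th power, $p\ge1$. For unordered types we only keep the multiset of these exponents.

The \define{signature} of the multicurve is the finite structure formed by
\begin{itemize}
\item the directed geodesics of~$C$, with their weights and the reversal map;
\item the set $\Phi$ with $\rho,\kappa,\delta$, and the geodesic on which each element is based;
\item the regions with their genera, and the labels.
\end{itemize}

\begin{proposition}\label{prop:complete}
Two multicurves on closed oriented surfaces of genus at least two have the same type if and only if their signatures are isomorphic.
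\end{proposition}

The direct implication holds because corners, borders and marks are defined by the cyclic order at infinity, and because a homeomorphism sends a taut drawing to a taut drawing. For the converse we fix an isomorphism $\theta$ of signatures. Primes will refer to the second multicurve.

\subsection{Charts}
Let $x=(\ell,a)$ and $x'=(\ell',a')$ be corners whose orbits correspond under~$\theta$. For all $j\in\Z$, send $\rho^jx$ to $\rho^jx'$ and $\kappa^2\rho^jx$ to $\kappa^2\rho^jx'$. This is a bijection from the corners based on $\ell$ or $\bar\ell$ to those based on $\ell'$ or~$\bar\ell'$. We call it a \define{chart} at~$\ell$. It lifts $\theta$ and commutes with $\kappa^2$. Since $\theta$ preserves~$\delta$, it also commutes with $\rho$ on both sides of~$\ell$. A chart is therefore determined by the image of any one corner.

We also view a chart as a map from the directed lines meeting $\ell$ to those meeting~$\ell'$. As such, \emph{it preserves the cyclic order of all their endpoints}. The inverse of a chart is a chart for~$\theta^{-1}$.

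The \define{continuation} of the above chart to $a$ is the chart at $a$ that sends $\kappa x$ to~$\kappa x'$. The two charts agree on the directed lines $\ell$ and~$a$, and each is the continuation of the other.

\begin{lemma}\label{lem:triangle}
Let $\ell,a,b$ cross pairwise. Consider a chart at $\ell$ and its continuations to $a$ and~$b$. The three charts agree on $\ell$, $a$ and~$b$, and the last two are continuations of each other.
\end{lemma}
\begin{proof}
The lines $\ell$ and $a$ cut the circle into four arcs, which correspond to the four arcs cut by $\ell'$ and~$a'$. A directed line crosses both $\ell$ and $a$ exactly when its head lies in one arc and its tail in the opposite arc. Fix the arc containing the head of~$b$, and let $Y$ be the set of such lines, ordered by their heads. It is finite, because $\tau_\ell$ shifts the orders of the heads and of the tails on $X(\ell)$ by the same amount. The charts at $\ell$ and at $a$ both restrict to increasing bijections from $Y$ to the analogous set~$Y'$. Hence they agree on~$b$. Exchanging $a$ and~$b$, we see that the three charts agree on the three lines. The last claim follows, since a chart is determined by one corner.
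\end{proof}

A \define{chain} is a sequence of lines in which consecutive lines cross. A chart at one of them can be continued along the chain, and this produces an image chain.

\begin{lemma}\label{lem:fan}
Continue a chart along a chain $\ell_0,\dots,\ell_s$, with image $\ell'_0,\dots,\ell'_s$. Let $e$ be a directed line that meets $\ell_0,\dots,\ell_{s-1}$, where $s\geq1$. Then the charts at these lines give $e$ the same image~$e'$. If $\ell_s$ lies strictly on one side of~$e$, then $\ell'_s$ lies strictly on the same side of~$e'$.
\end{lemma}
\begin{proof}
Two consecutive charts agree on~$e$, by definition if $e$ is one of their two lines and by Lemma~\ref{lem:triangle} otherwise. For the second claim, $e$ and $\ell_s$ both meet~$\ell_{s-1}$, whose chart preserves the cyclic order of their endpoints.
\end{proof}

\subsection{Completeness}
Let $f$ be a face of a cluster~$A$. Walking along its boundary, we list the lines supporting its sides as a chain $(\ell_j)_{j\in\Z}$. For some $s$ we have $\ell_{j+s}=h\ell_j$, where $h=1$ if $f$ is bounded and $h$ generates the stabiliser of $f$ otherwise. Continue any chart along this chain. All charts lift~$\theta$, so there is a unique $h'\in\Gamma'$ such that the chart at $\ell_{j+s}$ is obtained from the chart at $\ell_j$ by translating its source by $h$ and its target by~$h'$. In particular $\ell'_{j+s}=h'\ell'_j$.

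\begin{lemma}\label{lem:face}
If $h'\neq1$, then $f$ is unbounded and the axis $\beta'$ of $h'$ is a border. Moreover, the chart at $\ell_0$ sends a corner marked by the border of $f$ to a corner marked by~$\beta'$.
\end{lemma}
\begin{proof}
Let $A'$ be the cluster of the $\ell'_j$, which is preserved by~$h'$, and let $e'$ be a line of~$A'$. We claim that the $\ell'_j$ disjoint from $e'$ all lie on the same side of it. Otherwise there are $i<j$ such that $\ell'_i$ and $\ell'_j$ are strictly on opposite sides of $e'$ while all the intermediate lines meet~$e'$. There is at least one intermediate line, since consecutive lines cross. Lemma~\ref{lem:fan}, applied to the inverse charts in both directions, yields a line $e$ of $A$ with $\ell_i$ and $\ell_j$ strictly on opposite sides. This is impossible, as both of them bound the face~$f$.

At least one of $\ell'_0,\ell'_1$ differs from~$\beta'$, and its translates by the powers of $h'$ converge to the two ends of~$\beta'$. By the claim, no line of $A'$ crosses~$\beta'$, which is thus a border. It also follows that each line $e'$ of $A'$ meets finitely many~$\ell'_j$, and that all the other $\ell'_j$ lie on the side of $e'$ containing~$\beta'$. In particular $\ell'_0$ is exposed to~$\beta'$. Hence $\beta'$ marks a corner $x'$ based on~$\ell'_0$, suitably directed. Since $\theta$ preserves labels, the preimage $x$ of $x'$ under the chart is marked by some border $\beta$ of~$A$.

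It remains to see that $\beta\subset f$, that is, that no line $e$ of $A$ separates them. If $e$ is disjoint from~$\ell_0$, then both $f$ and $\beta$ lie on the side of $e$ containing~$\ell_0$. Suppose now that $e$ meets~$\ell_0$, and let $e'$ be its image. Let $j>0$ be the first index such that $\ell'_j$ is disjoint from~$e'$. The side of $\beta$ with respect to $e$ is the side of the gap of~$x$. It is therefore the side of the gap of $x'$ with respect to~$e'$, which is that of $\beta'$ and of~$\ell'_j$. By Lemma~\ref{lem:fan}, the line $\ell_j$ lies strictly on this same side of~$e$. So does~$f$, since $\ell_j$ bounds it.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:complete}]
Let $A$ be a cluster with stabiliser $H$ and support~$F$. Over a point of~$A$, consider the families of charts, one for each line through the point, that are continuations of one another. By Lemma~\ref{lem:triangle}, any chart at one of these lines belongs to exactly one family. The families thus form a covering space of the graph~$A$. By Lemma~\ref{lem:face}, its monodromy around every bounded face is trivial. The boundaries of these faces normally generate $\pi_1(A)$, so the covering is trivial.

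A section gives a map $\psi$ from the corners of $A$ to those of a cluster~$A'$, which lifts $\theta$ and commutes with $\rho$ and~$\kappa$. Such a map is determined by the image of one corner. The same construction for $\theta^{-1}$ shows that $\psi$ is a bijection. Let $H'$ and $F'$ be the stabiliser and the support of~$A'$. Given $h\in H$ and a corner~$x$, there is a unique $\varphi(h)\in H'$ with $\psi(hx)=\varphi(h)\psi(x)$. This equality then holds for all corners, and $\varphi:H\to H'$ is an isomorphism. Corresponding cycles of $\rho$ have equal lengths, so $\varphi(\tau_\ell)=\tau_{\ell'}$ for every line $\ell$ of~$A$.

If $h$ generates the stabiliser of an unbounded face, then $h'=\varphi(h)\ne1$. By Lemma~\ref{lem:face} and by symmetry, $\varphi$ matches the boundary subgroups of $F$ with those of~$F'$. The regions adjacent to matched circles correspond under~$\theta$, by the last claim of that lemma. The Dehn--Nielsen--Baer theorem provides a homeomorphism $F\to F'$ inducing~$\varphi$. It preserves the orientation, because it preserves the cyclic order of the four endpoints of a corner. It takes each directed geodesic to its image under~$\theta$, up to homotopy.

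We do this for one cluster in each orbit, and we map the annuli around the isolated geodesics as prescribed by~$\theta$. Corresponding regions have the same genus and their boundary circles have been matched. Our homeomorphisms therefore extend over the regions. Since $\theta$ preserves the weights, the multicurves have the same type.
\end{proof}

\section{Computing the signature}\label{sec:algo}
Our main task is to sort points at infinity. As in the work of Birman and Series~\cite{BS} and of Cohen and Lustig~\cite{CL}, we compare such points lexicographically through paths leading to them. These paths are long, so we keep them in compressed form. We call an operation \define{fast} if it takes time polylogarithmic in the size $N$ of the drawing. All our paths will have length $N^{O(1)}$.

\subsection{Rightmost paths}
Let $x,y$ be vertices of~$\tQ$. Their \define{slice} at level $j$ is the set of vertices at distance $j$ from $x$ that lie on a shortest path from $x$ to~$y$. The next lemma is a form of the staircase structure described in~\cite{EW,DL}.

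\begin{lemma}\label{lem:slice}
There is at most one rightmost path $R(x,y)$ from $x$ to~$y$. A slice has at most two vertices. If it has two, they are opposite in a quad, one lies on $R(x,y)$ and the other on $R(y,x)$. This quad is among the first three on the left of $R(x,y)$ at its vertex, counted from the incoming edge.
\end{lemma}
\begin{proof}
Between consecutive common vertices, two shortest paths from $x$ to $y$ either coincide or bound a disk. Let $t_v$ be the number of quads of this disk at a boundary vertex~$v$, and $I$ the number of interior vertices. Euler's formula gives
\[ \sum_v(2-t_v)=4+(r-4)I . \]
Each of the two extremities contributes at most $1$ to the sum. So does each of the two sides, as it has no bracket. Hence $I=0$, and each side has a vertex with $t_v=1$. A rightmost path thus never has such a disk on its right, which proves uniqueness.

If the sides have length~$s$, the disk consists of $s-1$ quads. Counting separating walls, we see that the vertices of a quad have levels $j-1,j,j+1,j$ for some~$j$. One diagonal of the quad thus joins the two vertices of the disk at level~$j$. Two quads cannot share a diagonal, because two walls cross at most once. So there is exactly one quad for each of the $s-1$ intermediate levels, and at most three quads of the disk at any vertex.

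Any two vertices of a slice are therefore opposite in a quad. Three such vertices would be separated by three pairwise crossing walls, which do not exist. Finally, seen from its vertex at level $j-1$, the quad has its right vertex on $R(x,y)$ and its left vertex on $R(y,x)$.
\end{proof}

\paragraph{Two moves.}
We recall two moves from~\cite{EW}. Consider first a shortest path with a single turn~$1$. Take the maximal subpath with turns $2^a\,1\,2^b$. It runs along an L-shaped strip of $a+b+1$ quads, and we replace it by the other side of the strip. This side consists of an edge, two walks of $a$ and $b$ edges with all turns~$-2$, and a last edge. The length is unchanged and the new inner turns are $-1$, $-2$ or~$-3$. The turns at both ends of the subpath, if any, were at least $3$ and decrease by one. The result is thus rightmost.

Next, add an edge at either end of a rightmost path. If this creates a spur, we remove it. If it creates a bracket, the bracket has negative turns, and we replace it by the opposite side of its strip. In both cases the path is one edge shorter than at the start, hence shortest, and it has no turn~$1$. Otherwise we have a shortest path, to which the first move applies if needed. In particular $R(x,y)$ always exists.

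\paragraph{Data structure.}
Mehlhorn, Sundar and Uhrig~\cite{MSU} maintain a collection of strings under non-destructive concatenation, splitting and equality tests. Each operation takes deterministic time polylogarithmic in the lengths and in the number of operations. Longest common prefixes and suffixes are then found by binary search. We \define{store} the homotopy class of a path from $x$ to $y$ as two such strings of directed edges of~$Q$, namely the projections of $R(x,y)$ and $R(y,x)$.

The walks of $Q$ with all turns~$2$, or all turns~$-2$, are periodic, and their periods have total length $O(r)$. We precompute a long power of each period by doubling. The extent of a move is then found by a longest common prefix or suffix query, and the replacing subpath is cut out of these powers. Both moves are thus fast.

\begin{lemma}\label{lem:product}
The concatenation of two stored classes is fast.
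\end{lemma}
\begin{proof}
Suppose that the classes between $x$ and $y$ and between $x$ and $z$ are stored. We first compute a given slice of $x$ and~$y$. One vertex is obtained by splitting $R(x,y)$. Lemma~\ref{lem:slice} leaves three candidates $v$ for the other. For each of them we get $R(x,v)$ and $R(v,y)$ by adding two edges to both parts, and the lengths tell whether $v$ is in the slice. We do the same with $R(y,x)$. The lemma says how the two computations match, so we know the rightmost paths in both directions between each vertex of the slice and each of $x,y$.

We proceed likewise with~$z$, and we test whether the two slices at level $j$ intersect by comparing paths from~$x$. If they do, so do the slices at all lower levels. A binary search thus finds the median $\mu$ of $x,y,z$. The concatenation $R(y,\mu)R(\mu,z)$ is a shortest path with at most one turn~$1$, and one move makes it rightmost. We obtain $R(z,y)$ in the same way.
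\end{proof}

\subsection{Comparing points at infinity}
Fix a vertex $o$ of~$\tQ$. A \define{name} is a pair $(u,\gamma)$, where $u$ is a stored path from $o$ and $\gamma$ is a stored primitive canonical cycle based at the end of~$u$. Let $\Lambda$ be the bi-infinite lift of $\gamma$ with $\Lambda(0)$ at the end of~$u$. The name denotes the forward limit point of~$\Lambda$, and its \define{size} is $|u|+|\gamma|$. By Proposition~\ref{prop:LR} the head of every axis has a name, and $\Lambda$ depends only on this head, up to its parametrisation.

\begin{lemma}\label{lem:oracle}
Given three names of size $N^{O(1)}$, it is fast to decide whether they denote distinct points and, if so, to find their cyclic order.
\end{lemma}
\begin{proof}
Let $(u,\gamma)$ be a name and $L=|\gamma|$. Consider a rightmost ray that contains $\Lambda[t,\infty)$, and add an edge at its origin. The ensuing move, if any, removes a spur, or follows a sequence of turns $-2$ up to a turn~$-1$, or follows a sequence of turns $2$ up to a different turn. The turns of $\Lambda$ have period $L$ and are not all~$2$. So the new rightmost ray contains $\Lambda[t+L+1,\infty)$. By induction, there is a rightmost ray from $o$ that contains $\Lambda[T,\infty)$, where $T=|u|(L+1)$. For $M\ge T$, the rightmost path in the class of $u\gamma^M$ is a prefix of this ray. We compute it by repeated squaring.

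By uniqueness of rightmost paths, the ray depends only on the named point, and two distinct rays never meet again once they have parted. Our rays become periodic after $N^{O(1)}$ edges, with periods $N^{O(1)}$. If two of them are distinct, they therefore part within $N^{O(1)}$ edges, and a longest common prefix query tells where. Three distinct rays form a plane tree. The cyclic order of its ends is given by the rotation system at the branching points.
\end{proof}

We also need to know that few translations bring a named point into a fundamental domain.

\begin{lemma}\label{lem:shift}
Let $\xi$ and $\eta$ lie strictly to the right of an axis~$\ell$. Suppose that $\xi$, $\eta$ and both ends of $\ell$ have names of size $N^{O(1)}$. Then $\xi$ lies between $\tau_\ell^{-J}\eta$ and $\tau_\ell^J\eta$ for some $J=N^{O(1)}$.
\end{lemma}
\begin{proof}
Let $(u,\gamma)$ name the head of~$\ell$, and let $\lambda$ be the wall crossing the first edge of the lift $\Lambda$ of~$\gamma$. The walls $\lambda_j=\tau_\ell^j\lambda$ are disjoint, and $\Lambda$ crosses them in order. At most $|u|$ of them separate $o$ from $\Lambda(0)$. It is thus enough to show that the ray from $o$ to $\xi$ crosses $N^{O(1)}$ of them, the case of $\eta$ being the same.

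Suppose that it crosses $M$ of them, say toward the head of~$\ell$. The ray to this head crosses them too. The median of $o$ and of two distant vertices on these rays is then at distance at least $M$ from~$o$. By Lemma~\ref{lem:slice}, for $t\le M$ the $t$-th vertices of both rays are within distance two of the $t$-th vertex of a shortest path to this median. They are thus joined by a path $w_t$ of length at most four.

After $N^{O(1)}$ edges both rays are periodic, with periods $L$ and~$L'$. From then on, the triple formed by $t\bmod L$, $t\bmod L'$ and the projection of $w_t$ to $Q$ cannot repeat. Indeed, a repetition would give a nontrivial element of $\Gamma$ fixing both $\xi$ and the head of~$\ell$. There are $O(LL'r^4)$ triples, which bounds~$M$. The other direction is treated with the tail of~$\ell$.
\end{proof}

\subsection{Sorting and marking the corners}
\begin{proposition}\label{prop:compute}
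The signature can be computed in $\tO(N)$ time from a taut drawing of size~$N$ with given weights, or from any drawing of size $N$ of a filling curve.
\end{proposition}
\begin{proof}
We map the drawing to $Q$ and store all the prefixes of its curves, using $O(N)$ concatenations. For each curve we fix the lift that starts at~$o$. Its axis, with either direction, is called a \emph{base line}. Proposition~\ref{prop:LR} gives names for the ends of each base line~$\ell$, as well as $\tau_\ell$ and the exponent of the curve. Any other line is represented as the translate of a base line by a stored element of~$\Gamma$.

\emph{Sorting.} Suppose that the prefixes $u$ and $v$ of two curves, possibly equal, end at the same crossing. The fixed lift of the first curve meets there the translate by $uv^{-1}$ of the fixed lift of the second. This gives $O(N)$ candidate lines. Lifts whose ends alternate must meet, so every element of $X(\ell)$ is a $\langle\tau_\ell\rangle$-translate of a candidate. Using Lemma~\ref{lem:oracle}, we keep the candidates that cross $\ell$ and direct them from left to right. Pick one of them, say~$a_0$. By Lemma~\ref{lem:shift}, a fast binary search translates each of the others into the interval $[a_0,\tau_\ell a_0)$. We sort them and remove the duplicates, which leaves $a_0<\dots<a_{K-1}$. We give \emph{rank} $i+jK$ to the line $\tau_\ell^ja_i$ and to the corresponding corner.

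This yields $\Phi$ and~$\rho$. Two binary searches now locate any named point among the heads of $X(\ell)$. We obtain $\kappa$ by translating $(a_i,\bar\ell)$ so that it is based on a base line, and computing its rank. Next, let $-t(i)$ be the rank in $X(\bar\ell)$ of the reverse of the line of rank~$i$. Then $t$ is a bijection of $\Z$ with $t(i+K)=t(i)+K$, and it orders $X(\ell)$ by tails. The value of $\delta$ at the corner of rank $i$ is $t^{-1}(t(i)-1)-i$. For a filling curve there is nothing more to compute.

\emph{Marking.} In a taut drawing, a traversal gives the regions, their genera and their boundary circles. The circles run along closed walks of total length $O(N)$. Lift one of them next to the fixed lift of a curve that it follows. We get a name for an end of a border~$\beta$, and a base line $\ell$ with $\beta$ on its right. The lifted circle crosses no lift of the drawing, so $\ell$ is exposed to $\beta$ by tautness. Locating the end of $\beta$ gives a first corner marked by~$\beta$.

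We now list the others. Direct all the lines of the cluster so that $\beta$ is on their right. Their left arcs are intervals in the arc of the circle on one side of~$\beta$, and they cover it. The exposed lines are those whose interval is maximal for inclusion. They are ordered by their tails, and consecutive ones cross. Suppose that $\beta$ marks the corner of rank $p$ on~$\ell$. The intervals that start inside the interval of $\ell$ and end beyond it belong to the lines of $X(\ell)$ with rank at least~$p$. The next exposed line is therefore the line $a$ whose rank $i\ge p$ minimises~$t(i)$. Put $q=t(i)$.

To find the gap of $a$ that contains the ends of~$\beta$, we count the lines of $X(a)$ whose head lies between the tail of $\ell$ and these ends. Such a line crosses~$\ell$, since it would otherwise separate $\ell$ from~$\beta$. These lines are thus exactly the lines of $X(\ell)$ of rank $j<p$ with $t(j)>q$. By the choice of~$q$, their number is
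\[ D(p,q)=\#\{j<p:\ t(j)\ge q\}-\#\{j\ge p:\ t(j)<q\}. \]
As a function of two arbitrary integers, $D$ increases by one with $p$ and decreases by one with~$q$. Summing $D(p,p)$ over a period, we find
\[ D(p,q)=p-q+\frac1K\sum_{j=0}^{K-1}\bigl(t(j)-j\bigr). \]
The next corner marked by $\beta$ is $\rho^{D(p,q)+1}\kappa(\ell,a)$.

The sums and the minima of $t$ can be tabulated in linear time. We then iterate this rule in $\Phi$ until we return to the first corner, in constant time per step. Since a corner is marked by at most one border, the total number of steps is $O(N)$.
\end{proof}

\section{The equivalence tests}\label{sec:tests}
\subsection{End of the proof of Theorem~\ref{th:type}}
On the sphere there is a single type. On the torus the type is given by the greatest common divisor of the two homology coordinates. In higher genus we may assume that both curves are non-contractible. We compute their primitive roots and exponents by Proposition~\ref{prop:LR}, taut drawings of the roots by Proposition~\ref{prop:taut}, and the signatures by Proposition~\ref{prop:compute}. This takes $\tO(n+k^4)$ time. When we are given taut drawings or drawings of filling curves, only the last step is needed.

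It remains to compare the signatures. This is immediate when the roots are simple. Otherwise let $x_0,\dots,x_{K-1}$ be the cycle of $\rho$ in the direction of the curve, so that $K$ is twice the number of crossings of the taut root. List $\Phi$ cyclically as
\[ x_0,\ \kappa^2x_0,\ x_1,\ \kappa^2x_1,\ \dots,\ x_{K-1},\ \kappa^2x_{K-1}. \]
For each element we record the value of $\delta$ and the cyclic distances to its images under $\rho$ and~$\kappa$. If it has a label, we also record the genus of the region and the cyclic distance to the next element with the same label. The records of $x_i$ and $\kappa^2x_i$ form the $i$-th letter of a cyclic word of length~$K$. An isomorphism of signatures must shift the indices $i$ by a constant. Hence two signatures are isomorphic if and only if the exponents are equal and the words agree up to a cyclic shift. As in~\cite{LR}, we check this in linear time by string matching~\cite{KMP}. Proposition~\ref{prop:complete} concludes the proof.\qed

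\subsection{Proof of Theorem~\ref{th:flat}}
To \define{compress} a pair $(S,c)$, cut $S$ along a simple curve disjoint from~$c$, keep the component containing~$c$, and cap it with disks. Flat virtual knots are the classes of pairs under homeomorphism, homotopy and compression~\cite{CKS,Ka,Tu}. The pair associated with a diagram is its ribbon graph with all boundary circles capped.

Define the \define{reduction} of $(S,c)$ as follows. If $c$ is homotopic to a power of a simple curve, which is always the case in genus at most one, the reduction is the trivial curve on the sphere. Otherwise we homotope $c$ to its geodesic and cap the boundary circles of its support. The reduction is equivalent to $(S,c)$, and its type depends only on the type of $(S,c)$. Its genus is smaller, unless $S$ is a sphere or $c$ is filling. Iterating, we reach a trivial or filling curve that we call the \define{core}. The following is a flat analogue of Kuperberg's theorem~\cite{Ku}, see~\cite{Ka,Ca}. We include a short proof.

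\begin{lemma}
Two pairs define the same flat virtual knot if and only if their cores have the same type.
\end{lemma}
\begin{proof}
We only need to show that compressing $(S,c)$ along a curve $\alpha$ into $(S_1,c)$ preserves the core. We use induction on the genus of~$S$. If $\alpha$ bounds a disk, either the type is unchanged or both curves are contractible. If $S$ has genus at most one, both cores are trivial. In the remaining case $S_1$ has smaller genus, and after an isotopy $\alpha$ is a geodesic. The curve $c$ is homotopic to its geodesic within its component of the surface cut along~$\alpha$. If this geodesic is simple, or if $c$ is contractible, both cores are trivial. Otherwise its support lies in this component, hence in~$S_1$. The reduction of $(S,c)$ is then obtained from $(S_1,c)$ by a homotopy followed by compressions along the boundary of the support. By induction it has the same core as $(S_1,c)$.
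\end{proof}

Start from a diagram with $m$ crossings, whose surface has genus $O(m)$. We compute the primitive root of the curve and a taut drawing of it in $O(m^4)$ time. This drawing has at most $m$ crossings, since each orbit of crossing lines accounts for a crossing of the diagram. Its capped ribbon graph is the capped support. We repeat with this new diagram, multiplying the successive exponents, until the curve is trivial or the genus stops decreasing. After $O(m)$ rounds we hold the core. Its exponent and its cyclic word form a complete invariant by Proposition~\ref{prop:complete}, with the pair formed by $0$ and the empty word reserved for the trivial knot.\qed

\subsection{Proof of Theorem~\ref{th:multi}}
We compute the roots of all the curves and group them up to homotopy and reversal, which gives the weights. Propositions~\ref{prop:taut} and~\ref{prop:compute} then yield the signatures in polynomial time. A signature can be encoded as a coloured directed graph, so the unordered test reduces to graph isomorphism.

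Conversely, take a connected graph with at least two vertices. Replace each vertex by a torus with one hole per incident edge, and glue the holes along the edges. Let the multicurve consist of the gluing circles, each taken with both orientations. Two graphs are isomorphic if and only if the resulting multicurves have the same unordered type.

In the ordered case, the weights prescribe the image of every directed geodesic. Forget the regions for a moment. On an orbit of $\langle\rho,\kappa\rangle$ in~$\Phi$, an isomorphism is determined by the image of one element, so we can list all of them. If some orbit has none, we reject. Otherwise we choose one for each orbit, and use them to identify the two structures. The automorphisms of an orbit act faithfully by rotations on any of its $\rho$-cycles. The automorphism group $\mathcal A$ of the whole structure is thus a product of cyclic groups, for which we have generators.

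Let $\Omega$ consist of $\Phi$ and the isolated directed geodesics. Each signature colours $\Omega^2$: a pair receives the genus of a region if both its elements are labelled by this region, and is blank otherwise. The signatures are isomorphic if and only if an element of $\mathcal A$ carries the first colouring to the second. For solvable permutation groups given by generators, this is decidable in polynomial time by the method of Luks~\cite{Lu}.\qed

\medskip
Two questions remain. We have only treated orientable surfaces, since our paths and corners rely on a global notion of right and left. Also, a walk of length $k$ may have $\Theta(k^2)$ essential crossings, so the signature cannot give a subquadratic test for walks. We do not know whether their type test can be carried out in linear time, as the homotopy test can.

\end{document}
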